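# A short Gaussian proof of the Budhiraja–Cerrai large deviation principle for occupation measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Cerrai proved a large deviation principle for the long-time occupation measures of dissipative stochastic evolution equations with small, asymptotically rough noise. We give a short, self-contained proof of their theorem. After rescaling time, the solution is a uniformly Lipschitz function of a single Gaussian vector in $L^2(0,1;H)$. The upper bound then follows from a chi-square computation and a deterministic energy inequality. The lower bound follows from one deterministic Cameron–Martin shift. The proof also removes two of the original hypotheses and replaces a third by a necessary and sufficient condition.

## 1. Introduction

### 1.1 The theorem

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $W$ be a standard cylindrical Wiener process on $H$. For $\varepsilon\in(0,1)$, let $u^\varepsilon$ be the mild solution of

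$$
du^\varepsilon=\big(Au^\varepsilon+Q\nabla U(u^\varepsilon)\big)\,dt+s(\varepsilon)B_\varepsilon^{1/2}\,dW,\qquad u^\varepsilon(0)=u_0\in H. \tag{1}
$$

Its occupation measure and the large deviation speed are

$$
\nu^\varepsilon=\varepsilon\int_0^{1/\varepsilon}\delta_{u^\varepsilon(t)}\,dt,\qquad N_\varepsilon=\frac1{\varepsilon s(\varepsilon)^2}.
$$

The space $\mathcal P(H)$ of probability measures carries the weak topology, metrized by the bounded-Lipschitz distance $d$. We use the following hypotheses.

- **(H1)** $A$ is self-adjoint with compact resolvent, and $\langle Az,z\rangle\le-\lambda|z|^2$ on $D(A)$ for some $\lambda>0$. The operator $Q$ is bounded, symmetric, nonnegative and injective, and it commutes with $e^{tA}$.
- **(H2)** $U\in C^1(H)$, the gradient $\nabla U$ is $L$-Lipschitz, $\nabla U(0)=0$, and $\theta:=L\|Q\|_{\rm op}/\lambda<1$.
- **(H3)** Each $B_\varepsilon$ is bounded, symmetric and nonnegative. As $\varepsilon\to0$, we have $B_\varepsilon^{1/2}\to Q^{1/2}$ strongly and $0<s(\varepsilon)\to0$.
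- **(H4)** For some $\alpha\in(0,\frac12)$,
$$\sup_\varepsilon\ s(\varepsilon)^2\int_0^\infty (r\wedge1)^{-2\alpha}\operatorname{tr}\big(e^{rA}B_\varepsilon e^{rA}\big)\,dr<\infty .$$

Budhiraja and Cerrai [1] assume (H1)–(H4). They also assume that $B_\varepsilon$ commutes with $A$ and that $Q^{-1}Ae^{tA}$ is bounded for $t>0$. We need neither of these two conditions.

By (H1), $Q$ preserves the finite-dimensional eigenspaces of $A$. Hence there is an orthonormal basis $(e_k)$ with

$$
Ae_k=-\lambda_ke_k,\qquad Qe_k=q_ke_k,\qquad \lambda\le\lambda_k\uparrow\infty,\qquad 0<q_k\le\|Q\|_{\rm op}.
$$

(If $\dim H<\infty$, the sums over $k$ below are finite.) Write $z_k=\langle z,e_k\rangle$, $\partial_kU=\langle\nabla U,e_k\rangle$ and $b_k^\varepsilon=\langle B_\varepsilon e_k,e_k\rangle$. We use (H4) only through the following consequence, proved in Lemma 3.

- **(H4′)** The quantity $\displaystyle\eta_\varepsilon^2:=s(\varepsilon)^2\sum_k\frac{b_k^\varepsilon}{2\lambda_k}$ is finite and tends to $0$ as $\varepsilon\to0$.

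On $\mathcal D=\{z\in D(A):Az\in\operatorname{Range}Q^{1/2}\}$ define

$$\Psi(z)=Q^{-1/2}Az+Q^{1/2}\nabla U(z),$$

and set $|\Psi(z)|=\infty$ for $z\notin\mathcal D$. The rate function is

$$
I(\gamma)=\frac12\int_H|\Psi(z)|^2\,\gamma(dz),\qquad\gamma\in\mathcal P(H).
$$

**Theorem 1.** *Assume (H1)–(H3), and either (H4) or the weaker (H4′). Then the sets $\{I\le a\}$, $a<\infty$, are compact. For all closed $C\subset\mathcal P(H)$ and open $G\subset\mathcal P(H)$,*

$$
\limsup_{\varepsilon\to0}\frac1{N_\varepsilon}\log\mathbb P(\nu^\varepsilon\in C)\le-\inf_CI,
\qquad
\liminf_{\varepsilon\to0}\frac1{N_\varepsilon}\log\mathbb P(\nu^\varepsilon\in G)\ge-\inf_GI .
$$

*Consequently, for every bounded continuous $F:\mathcal P(H)\to\mathbb R$,*

$$
\lim_{\varepsilon\to0}-\frac1{N_\varepsilon}\log\mathbb E\,e^{-N_\varepsilon F(\nu^\varepsilon)}=\inf_{\gamma}\big(F(\gamma)+I(\gamma)\big). \tag{2}
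$$

This contains the main theorem of [1] in full.

### 1.2 Previous work

For fixed noise, large deviations of occupation measures go back to Donsker and Varadhan [5]. Bertini, Gabrielli and Landim [3] treated the iterated small-noise and long-time limits for finite-dimensional diffusions. Budhiraja and Zoubouloglou [2] treated the simultaneous limit in finite dimensions.

The infinite-dimensional theorem is due to Budhiraja and Cerrai [1], and theirs is the only proof I know. It follows the stochastic control method of [2], based on the Boué–Dupuis formula. The later work of Budhiraja and Sullivan [4] on mean-field diffusions uses the same method.

### 1.3 What is new

The main contribution is the proof, which occupies Sections 2–5 and uses no result of [1] or [2]. The two proofs compare as follows.

| In [1] | Here |
|---|---|
| Boué–Dupuis formula, localization, fractional moment bounds, tightness of controlled occupation measures | An explicit Gaussian computation (Lemma 2) |
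| Orthogonality identity, proved by Itô's formula, truncations and Skorokhod representation | Expanding a square along a deterministic path (Lemma 6) |
| Stabilization estimate, proved by identifying invariant measures of a flow | A contraction inequality (Lemma 4) |
| Discretization of the target measure and recursive travel-and-hold feedback controls | One deterministic control, independent of $\varepsilon$, with cost exactly $I(\gamma)$ (Lemma 7) |

Besides weakening the hypotheses, the proof gives a non-asymptotic upper bound, (10) below. Section 6 shows that the theorem also holds in the $p$-Wasserstein topology for $1\le p<2$, and that (H4′) is necessary. The method relies on additive noise, so it does not recover the multiplicative-noise results of [2].

Several ideas are borrowed.

- Deriving Gaussian large deviations from concentration near a Cameron–Martin ball and a shift inequality is classical; see Borell [6] and Ledoux [7, Ch. 4]. Lemma 2(a) is the standard shift inequality.
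- The exponential moment bound in Lemma 2(b) is a quadratic case of the Bobkov–Götze infimum-convolution inequality [8]. We compute it directly.
- Expanding the square in the action of a gradient system goes back to Freidlin and Wentzell [9, Ch. 4], and is also used in [3].
- Horizon-independent $L^2$ stability of dissipative equations is used for transportation inequalities by Djellout, Guillin and Wu [10].

### 1.4 Standard facts used

Besides basic functional analysis and Prokhorov's theorem, we use four textbook facts.

1. The Itô isometry and the stochastic Fubini theorem, for deterministic integrands [11, Chs. 4–5].
2. The Cameron–Martin formula [11, Ch. 2]. If $(\xi_j)$ are independent standard normals and $c\in\ell^2$, the law of $(\xi_j-c_j)$ has density $\exp(-\sum c_j\xi_j-\frac12\sum c_j^2)$ with respect to the law of $(\xi_j)$.
3. Every Borel probability measure on a Polish space is the image of Lebesgue measure on $[0,1]$ under a Borel map [12, Lemma 3.22].
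4. Varadhan's lemma [13, Theorem 4.3.1]: compact level sets and the two bounds of Theorem 1 imply (2).

## 2. A Gaussian lemma

**Lemma 2.** *Let $S$ be a bounded operator on a separable Hilbert space $(\mathcal H,\|\cdot\|)$, and let $N,a,\rho>0$. Let $Z$ be a centered Gaussian vector in $\mathcal H$ with covariance $N^{-1}SS^*$ and $\mathbb E\|Z\|^2\le\eta^2$.*

*(a) For every $h\in\mathcal H$,*
$$\mathbb P\big(\|Z-Sh\|\le\rho\big)\ge(1-\eta^2/\rho^2)\,e^{-N\|h\|^2/2}.$$

*(b) There is a random $\hat h\in\mathcal H$ such that, outside an event of probability at most $e^{-Na(1-\eta^2/\rho^2)}$,*
$$\tfrac12\|\hat h\|^2\le a\qquad\text{and}\qquad\|Z-S\hat h\|\le\rho .$$

*Proof.* Since $\operatorname{tr}SS^*\le N\eta^2$, the operator $S$ has a singular value decomposition $Sh=\sum_j\sigma_j\langle h,g_j\rangle\phi_j$. Here $(g_j)$ and $(\phi_j)$ are orthonormal, $\sigma_j>0$, and $\sum\sigma_j^2\le N\eta^2$. Accordingly,

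$$Z=N^{-1/2}\sum_j\sigma_j\xi_j\phi_j$$

with independent standard normals $\xi_j$.

(a) Put $c_j=\sqrt N\langle h,g_j\rangle$, so that $\sum c_j^2\le N\|h\|^2$. Subtracting $Sh$ from $Z$ replaces $\xi_j$ by $\xi_j-c_j$. The Cameron–Martin formula and the symmetry $\xi\mapsto-\xi$ give

$$
\mathbb P\big(\|Z-Sh\|\le\rho\big)=e^{-\frac12\sum c_j^2}\,\mathbb E\Big[\cosh\Big(\sum c_j\xi_j\Big)\mathbf 1_{\{\|Z\|\le\rho\}}\Big]\ge e^{-N\|h\|^2/2}\,\mathbb P\big(\|Z\|\le\rho\big).
$$

Now apply Chebyshev's inequality.

(b) Let $\kappa=2a/\rho^2$. We take for $\hat h$ the minimizer of $\|h\|^2+\kappa\|Z-Sh\|^2$, namely

$$
\hat h=N^{-1/2}\sum_jw_j\xi_jg_j,\qquad w_j=\frac{\kappa\sigma_j^2}{1+\kappa\sigma_j^2}.
$$

The series converges almost surely because $\sum w_j^2<\infty$. Since $\kappa\sigma_j^2(1-w_j)=w_j$,

$$
Y:=\|\hat h\|^2+\kappa\|Z-S\hat h\|^2=\frac1N\sum_j\big(w_j^2+\kappa\sigma_j^2(1-w_j)^2\big)\xi_j^2=\frac1N\sum_jw_j\xi_j^2 .
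$$

Therefore

$$
\mathbb E\,e^{NY/2}=\prod_j(1-w_j)^{-1/2}=\prod_j(1+\kappa\sigma_j^2)^{1/2}\le e^{\kappa N\eta^2/2}=e^{Na\eta^2/\rho^2}.
$$

By Markov's inequality, $\mathbb P(Y>2a)\le e^{-Na(1-\eta^2/\rho^2)}$. On $\{Y\le2a\}$ both claimed inequalities hold. ∎

## 3. The equation in $L^2(0,1;H)$

Assume (H1)–(H3) from now on. The roughness of the noise enters only through the following lemma.

**Lemma 3.** *(a) $\beta_\varepsilon:=\|A^{-1}(B_\varepsilon^{1/2}-Q^{1/2})\|_{\rm op}\to0$. (b) (H4) implies (H4′).*

*Proof.* (a) Along any sequence $\varepsilon\to0$, the operators $B_\varepsilon^{1/2}-Q^{1/2}$ converge strongly to $0$. They are therefore uniformly bounded and converge uniformly on compact sets. As $A^{-1}$ is compact, $\|(B_\varepsilon^{1/2}-Q^{1/2})A^{-1}\|_{\rm op}\to0$. Take adjoints.

(b) We have $\operatorname{tr}(e^{rA}B_\varepsilon e^{rA})=\sum_kb_k^\varepsilon e^{-2\lambda_kr}$ and $(r\wedge1)^{-2\alpha}\ge r^{-2\alpha}$. Also,

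$$\int_0^\infty r^{-2\alpha}e^{-2\lambda_kr}\,dr=\Gamma(1-2\alpha)(2\lambda_k)^{2\alpha-1}.$$

So (H4) gives $s(\varepsilon)^2\sum_kb_k^\varepsilon\lambda_k^{2\alpha-1}\le M$ with $M$ independent of $\varepsilon$. Hence, for every $R>0$,

$$
2\eta_\varepsilon^2\le s(\varepsilon)^2\sum_{k:\,\lambda_k\le R}\frac{b_k^\varepsilon}{\lambda_k}+MR^{-2\alpha}.
$$

The sum has finitely many terms, and $b_k^\varepsilon\to q_k$. Let $\varepsilon\to0$ and then $R\to\infty$. ∎

We may thus assume (H4′). Let $\mathcal H=L^2(0,1;H)$, with norm $\|\cdot\|$. Maps on $H$ act on $\mathcal H$ pointwise in time. For $x\in\mathcal H$ let $\mu_x=\int_0^1\delta_{x(t)}\,dt$. Testing against $1$-Lipschitz functions gives

$$
d(\mu_x,\mu_y)\le\int_0^1|x(t)-y(t)|\,dt\le\|x-y\|. \tag{3}
$$

**The linear part.** Define

$$
(K_\varepsilon f)(t)=\frac1\varepsilon\int_0^te^{(t-r)A/\varepsilon}f(r)\,dr .
$$

Let $J_\varepsilon$ be the operator on $\mathcal H$ that convolves the $k$-th coordinate, extended by zero outside $[0,1]$, with the probability density $(\lambda_k/\varepsilon)e^{-\lambda_kt/\varepsilon}\mathbf 1_{\{t\ge0\}}$. Then

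$$
K_\varepsilon=J_\varepsilon(-A)^{-1},\qquad\|J_\varepsilon\|_{\rm op}\le1,\qquad\lim_{\varepsilon\to0}\|J_\varepsilon f-f\|=0\quad(f\in\mathcal H). \tag{4}
$$

The norm bound is Young's inequality in each coordinate. The limit holds in each coordinate because the densities form an approximate identity. It then holds in $\mathcal H$ by dominated convergence in $k$.

By (4) and (H2), the map $x\mapsto K_\varepsilon Q\nabla U(x)$ is a $\theta$-contraction of $\mathcal H$ for every $\varepsilon$.

**The rescaled equation.** Put $v^\varepsilon(t)=u^\varepsilon(t/\varepsilon)$, so that $\nu^\varepsilon=\mu_{v^\varepsilon}$. The mild form of (1) reads

$$
v^\varepsilon=m_\varepsilon+K_\varepsilon Q\nabla U(v^\varepsilon)+Z_\varepsilon, \tag{5}
$$

where

$$
m_\varepsilon(t)=e^{tA/\varepsilon}u_0,\qquad Z_\varepsilon(t)=\frac{s(\varepsilon)}{\sqrt\varepsilon}\int_0^te^{(t-r)A/\varepsilon}B_\varepsilon^{1/2}\,dW^\varepsilon(r),
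$$

and $W^\varepsilon(t)=\sqrt\varepsilon\,W(t/\varepsilon)$ is again a standard cylindrical Wiener process. Note that $\|m_\varepsilon\|^2\le\varepsilon|u_0|^2/(2\lambda)$. The Itô isometry gives

$$
\mathbb E|Z_\varepsilon(t)|^2=s(\varepsilon)^2\sum_k\frac{b_k^\varepsilon}{2\lambda_k}\big(1-e^{-2\lambda_kt/\varepsilon}\big)\le\eta_\varepsilon^2. \tag{6}
$$

Set $S_\varepsilon=K_\varepsilon B_\varepsilon^{1/2}$. For $f\in\mathcal H$, the stochastic Fubini theorem gives

$$\langle Z_\varepsilon,f\rangle_{\mathcal H}=N_\varepsilon^{-1/2}\int_0^1\big\langle (S_\varepsilon^*f)(r),dW^\varepsilon(r)\big\rangle .$$

So $Z_\varepsilon$ is a centered Gaussian vector in $\mathcal H$ with covariance $N_\varepsilon^{-1}S_\varepsilon S_\varepsilon^*$. Lemma 2 applies to it with $(S,N,\eta)=(S_\varepsilon,N_\varepsilon,\eta_\varepsilon)$.

By the contraction property, (5) has a unique solution in $\mathcal H$, and it is a Lipschitz function of $Z_\varepsilon$. Under (H4′) this is what we mean by the mild solution. The continuous mild solution used in [1] satisfies (5), so it is the same element of $\mathcal H$.

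**Comparison with controlled paths.** For a path $x\in\mathcal H$ and a control $h\in\mathcal H$, define the defect

$$
\Delta_\varepsilon(x,h)=x-K_\varepsilon\big(Q\nabla U(x)+Q^{1/2}h\big).
$$

It vanishes exactly when $x$ is the mild solution of $\varepsilon\dot x=Ax+Q\nabla U(x)+Q^{1/2}h$ with $x(0)=0$. By the contraction property, such an $x$ exists for each $h$. For $a\ge0$ put

$$
r_\varepsilon(a)=\beta_\varepsilon\sqrt{2a}+|u_0|\sqrt{\varepsilon/(2\lambda)} .
$$

By Lemma 3(a), $r_\varepsilon(a)\to0$ as $\varepsilon\to0$.

**Lemma 4.** *Almost surely, for all $a\ge0$ and all $x,h\in\mathcal H$ with $\frac12\|h\|^2\le a$,*

$$
(1-\theta)\,d(\nu^\varepsilon,\mu_x)\le\|Z_\varepsilon-S_\varepsilon h\|+\|\Delta_\varepsilon(x,h)\|+r_\varepsilon(a). \tag{7}
$$

*Proof.* By (5),

$$
v^\varepsilon-x=K_\varepsilon Q\big(\nabla U(v^\varepsilon)-\nabla U(x)\big)+(Z_\varepsilon-S_\varepsilon h)-\Delta_\varepsilon(x,h)+K_\varepsilon(B_\varepsilon^{1/2}-Q^{1/2})h+m_\varepsilon .
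$$

The first term has norm at most $\theta\|v^\varepsilon-x\|$. By (4), the last two have total norm at most $\beta_\varepsilon\|h\|+\|m_\varepsilon\|\le r_\varepsilon(a)$. Rearrange and use (3). ∎

The estimate is pathwise, so it may be applied to a random $h$ that is not adapted.

## 4. Three deterministic facts about $I$

Define continuous functions on $H$ by

$$\Psi_k(z)=-\lambda_kq_k^{-1/2}z_k+q_k^{1/2}\partial_kU(z).$$

The second terms are square summable in $k$ for every $z$. The first terms are square summable exactly when $z\in\mathcal D$. Hence

$$
|\Psi(z)|^2=\sum_k\Psi_k(z)^2\in[0,\infty]\qquad\text{for all }z\in H. \tag{8}
$$

**Lemma 5.** *The sets $\{I\le a\}$ are compact, and*

$$
\lambda|z|\le|Az|\le\frac{\|Q\|_{\rm op}^{1/2}}{1-\theta}\,|\Psi(z)|\qquad(z\in\mathcal D). \tag{9}
$$

*Proof.* The first inequality follows from (H1). For the second, use $Az=Q^{1/2}\Psi(z)-Q\nabla U(z)$ and $|Q\nabla U(z)|\le\theta\lambda|z|\le\theta|Az|$.

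By (8), $|\Psi|^2$ is nonnegative and lower semicontinuous, so $I$ is lower semicontinuous. The closed sets $\{|\Psi|\le R\}$ are compact, by (9) and the compactness of $A^{-1}$. If $I(\gamma)\le a$, then $\gamma(|\Psi|>R)\le2a/R^2$. Thus $\{I\le a\}$ is closed and tight, hence compact. ∎

The next lemma is the only place where the gradient structure of the nonlinearity is used.

**Lemma 6 (energy inequality).** *If $\Delta_\varepsilon(x,h)=0$, then $I(\mu_x)\le\frac12\|h\|^2$.*

*Proof.* We have $x=K_\varepsilon f$ with $f=Q\nabla U(x)+Q^{1/2}h\in\mathcal H$. Each coordinate $x_k$ is absolutely continuous, with $x_k(0)=0$ and

$$\varepsilon\dot x_k=f_k-\lambda_kx_k=(f-J_\varepsilon f)_k .$$

Since $f-J_\varepsilon f\in\mathcal H$, the path $x$ is absolutely continuous in $H$ and $\dot x\in\mathcal H$. Parseval's identity, the chain rule and (H2) give

$$
\sum_k\int_0^1\partial_kU(x)\,\dot x_k\,dt=U(x(1))-U(0)\le\frac L2|x(1)|^2,
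$$

where the series converges absolutely.

The equation for $x_k$ can be written as $h_k=\varepsilon q_k^{-1/2}\dot x_k-\Psi_k(x)$. Square it and drop the term $\varepsilon^2\dot x_k^2/q_k$:

$$
h_k^2\ge\Psi_k(x)^2+2\varepsilon\frac{\lambda_k}{q_k}\,x_k\dot x_k-2\varepsilon\,\partial_kU(x)\,\dot x_k .
$$

Integrate over $[0,1]$. The middle term gives $\varepsilon(\lambda_k/q_k)x_k(1)^2$, which is at least $\varepsilon Lx_k(1)^2$ because $\lambda_k/q_k\ge\lambda/\|Q\|_{\rm op}>L$. Summing over $k$ and using (8),

$$
\|h\|^2\ge\int_0^1|\Psi(x(t))|^2\,dt+\varepsilon L|x(1)|^2-2\varepsilon\big(U(x(1))-U(0)\big)\ge2I(\mu_x).\qquad∎
$$

**Lemma 7 (attainment).** *If $I(\gamma)<\infty$, there are $x,h\in\mathcal H$, independent of $\varepsilon$, such that*

$$
\mu_x=\gamma,\qquad\tfrac12\|h\|^2=I(\gamma),\qquad\lim_{\varepsilon\to0}\|\Delta_\varepsilon(x,h)\|=0 .
$$

*Proof.* Take any Borel map $x:[0,1]\to H$ that sends Lebesgue measure to $\gamma$. Then $x(t)\in\mathcal D$ for almost every $t$. Put $h=-\Psi(x)$, so that $\frac12\|h\|^2=I(\gamma)$. By (9), both $x$ and $Ax$ belong to $\mathcal H$.

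Since $Q\nabla U(x)+Q^{1/2}h=-Ax$, (4) gives $\Delta_\varepsilon(x,h)=x-J_\varepsilon x\to0$. ∎

## 5. Proof of Theorem 1

The level sets are compact by Lemma 5.

**Upper bound.** Fix $a,\rho>0$. Let $\hat h$ be given by Lemma 2(b) for $Z_\varepsilon$, and let $\hat x$ solve $\Delta_\varepsilon(\hat x,\hat h)=0$. Outside the exceptional event of Lemma 2(b), Lemma 6 gives $I(\mu_{\hat x})\le a$, and (7) gives $(1-\theta)d(\nu^\varepsilon,\mu_{\hat x})\le\rho+r_\varepsilon(a)$. Hence, for every $\varepsilon\in(0,1)$,

$$
\mathbb P\left(d\big(\nu^\varepsilon,\{I\le a\}\big)>\frac{\rho+r_\varepsilon(a)}{1-\theta}\right)\le\exp\left(-N_\varepsilon a\Big(1-\frac{\eta_\varepsilon^2}{\rho^2}\Big)\right). \tag{10}
$$

Let $C$ be closed. We may assume that $C$ is nonempty and $\inf_CI>0$. Take $0<a<\inf_CI$. The compact set $\{I\le a\}$ contains $\delta_0$ and is disjoint from $C$, so

$$\rho:=\tfrac12(1-\theta)\,d\big(C,\{I\le a\}\big)\in(0,\infty).$$

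For small $\varepsilon$ we have $r_\varepsilon(a)<\rho$, and then $\{\nu^\varepsilon\in C\}$ is contained in the event in (10). Since $\eta_\varepsilon\to0$,

$$\limsup_{\varepsilon\to0}N_\varepsilon^{-1}\log\mathbb P(\nu^\varepsilon\in C)\le-a .$$

Let $a\uparrow\inf_CI$.

**Lower bound.** Let $G$ be open and let $\gamma\in G$ have $I(\gamma)<\infty$. If there is no such $\gamma$, the bound is trivial. Choose $\rho>0$ such that $G$ contains the closed ball of radius $2\rho/(1-\theta)$ about $\gamma$. Take $x$ and $h$ from Lemma 7.

For small $\varepsilon$ we have $\|\Delta_\varepsilon(x,h)\|+r_\varepsilon(I(\gamma))\le\rho$. Then (7) and Lemma 2(a) give

$$
\mathbb P(\nu^\varepsilon\in G)\ge\mathbb P\big(\|Z_\varepsilon-S_\varepsilon h\|\le\rho\big)\ge\Big(1-\frac{\eta_\varepsilon^2}{\rho^2}\Big)e^{-N_\varepsilon I(\gamma)} .
$$

Thus $\liminf_{\varepsilon\to0} N_\varepsilon^{-1}\log\mathbb P(\nu^\varepsilon\in G)\ge-I(\gamma)$. Optimize over $\gamma\in G$.

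Finally, (2) follows from Varadhan's lemma. ∎

## 6. Two complements

These results are not needed for Theorem 1.

**Corollary 8.** *For $1\le p<2$, Theorem 1 holds on the space of probability measures with finite $p$-th moment, equipped with the Wasserstein distance $\mathcal W_p$.*

*Proof.* Coupling $x(t)$ with $y(t)$ gives $\mathcal W_p(\mu_x,\mu_y)\le\|x-y\|$, which replaces (3). By (9), second moments are bounded on $\{I\le a\}$, so $|z|^p$ is uniformly integrable over this set. Weak convergence within it therefore implies $\mathcal W_p$-convergence [14, Definition 6.8 and Theorem 6.9], and it is $\mathcal W_p$-compact. The proof of Theorem 1 used no other property of $d$. ∎

Condition (H4′) is strictly weaker than (H4). For example, take $B_\varepsilon=Q=\mathrm{Id}$ and $\lambda_k=k\log^2(k+1)$. Then $\sum\lambda_k^{-1}<\infty$, but $\sum\lambda_k^{2\alpha-1}=\infty$ for every $\alpha>0$. The next result shows that (H4′) cannot be weakened further.

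**Proposition 9.** *Assume (H1)–(H3), and that $\eta_\varepsilon<\infty$ for each $\varepsilon$, as is needed for $Z_\varepsilon$ to be $H$-valued. If the upper bound of Theorem 1 holds, then $\eta_\varepsilon\to0$.*

*Proof.* By Lemma 5, $I$ has compact level sets and vanishes only at $\delta_0$. So the upper bound implies $\nu^\varepsilon\to\delta_0$ in probability. Testing against $|z|\wedge1$ shows that $v^\varepsilon\to0$ in measure on $\Omega\times(0,1)$.

Let $\|\cdot\|_p$ denote the norm of $L^p(\Omega\times(0,1);H)$. Since $\|e^{tA}\|_{\rm op}\le e^{-\lambda t}$, Young's inequality shows that $x\mapsto K_\varepsilon Q\nabla U(x)$ is also a $\theta$-contraction for $\|\cdot\|_4$. A centered Gaussian vector $X$ in $H$ satisfies $\mathbb E|X|^4\le3(\mathbb E|X|^2)^2$. Solving (5) in $L^4$ and using (6), we obtain

$$(1-\theta)\|v^\varepsilon\|_4\le|u_0|+3^{1/4}\eta_\varepsilon .$$

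Suppose that $\eta_\varepsilon\ge c>0$ along a sequence $\varepsilon\to0$. Along it, $v^\varepsilon/\eta_\varepsilon$ is bounded in $L^4$ and tends to $0$ in measure, hence in $L^2$. By (5),

$$\frac{\|Z_\varepsilon\|_2}{\eta_\varepsilon}\le\frac{(1+\theta)\|v^\varepsilon\|_2+\|m_\varepsilon\|}{\eta_\varepsilon}\longrightarrow0 .$$

But (6) gives $\|Z_\varepsilon\|_2^2\ge\big(1-\varepsilon/(2\lambda)\big)\eta_\varepsilon^2$, a contradiction. ∎

## References

1. A. Budhiraja and S. Cerrai, *Large deviations for long-time occupation measures of stochastic evolution equations with small, asymptotically rough noise*, arXiv:2607.17255 (2026).
2. A. Budhiraja and P. Zoubouloglou, *Large deviations for small noise diffusions over long time*, Trans. Amer. Math. Soc. Ser. B 11 (2024), 1–63.
3. L. Bertini, D. Gabrielli and C. Landim, *Large deviations for diffusions: Donsker–Varadhan meet Freidlin–Wentzell*, arXiv:2211.02593.
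4. A. Budhiraja and J. Sullivan, *Long-time large deviation asymptotics for mean-field granular media equations*, arXiv:2610.09038 (2026).
5. M. D. Donsker and S. R. S. Varadhan, *Asymptotic evaluation of certain Markov process expectations for large time, III*, Comm. Pure Appl. Math. 29 (1976), 389–461.
6. C. Borell, *The Brunn–Minkowski inequality in Gauss space*, Invent. Math. 30 (1975), 207–216.
7. M. Ledoux, *Isoperimetry and Gaussian analysis*, École d'Été de Probabilités de Saint-Flour 1994, Lecture Notes in Math. 1648, Springer, 1996.
8. S. G. Bobkov and F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999), 1–28.
9. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
10. H. Djellout, A. Guillin and L. Wu, *Transportation cost-information inequalities and applications to random dynamical systems and diffusions*, Ann. Probab. 32 (2004), 2702–2732.
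11. G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.
12. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
13. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
14. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
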